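# A short proof of the Hiesmayr–McKenzie theorem on the spectral edge of sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiesmayr and McKenzie showed that, for $d$ constant or nearly constant, the largest eigenvalues of $G(N,d/N)$ are given to high precision by the sizes of the first two spheres around the vertices of largest degree. We give a short self-contained proof, with a wider range and a smaller error. We count eigenvalues by trapping one Schur complement between two diagonal matrices. The proof needs no approximate eigenvectors, pruning or perturbation theory. A separate final section deduces Poisson statistics and eigenvector localization.

## 1. Introduction

Let $A$ be the adjacency matrix of $G\sim G(N,p)$, where $p=d/N$, and let $\lambda_1\ge\lambda_2\ge\cdots$ be its eigenvalues. Put $L=\log N$ and $D=1+d$. Write $S_i(x)$ and $B_i(x)$ for the sphere and ball of radius $i$ around $x$, and set
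$$\alpha_x=|S_1(x)|,\qquad \beta_x=|S_2(x)|,\qquad \phi_x=\alpha_x+\frac{\beta_x}{\alpha_x}+\frac{d^2+d}{\alpha_x}.$$
List the vertices as $x_1,x_2,\dots$ in decreasing lexicographic order of $(\alpha_x,\beta_x)$, breaking ties arbitrarily. Let $\mu_j$ be the expected number of vertices of degree $j$, and let $u$ be an index minimizing $\max(\mu_j,1/\mu_j)$. We will see that $u\asymp L/\log L$. Throughout, $N$ is large, and "whp" means with probability tending to $1$.

### Previous results

Krivelevich and Sudakov [KS] proved that whp $\lambda_1\sim\max(\sqrt\Delta,d)$, where $\Delta$ is the maximum degree. Benaych-Georges, Bordenave and Knowles [BBK] found the subsequent eigenvalues to first order for $d\ll L$. Alt, Ducatez and Knowles [ADK1] described the edge fluctuations in terms of $\alpha_x$ and $\beta_x$ for $(\log L)^4\ll d\lesssim L$. The best known result covering constant $d$ is the main theorem of [HM].

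**Theorem A (Hiesmayr–McKenzie).** *Let $L^{-1/9}\le d\le L^{1/40}$. Whp, for all $k\le\exp(L^{1/8})$,*
$$\lambda_k=\sqrt{\phi_{x_k}}+O\big((1+d^{3/2})u^{-11/6}\big).$$

The proof in [HM] is the only one I know of. Following [ADK1], it treats three classes of high-degree vertices and a bulk. It expands a continued fraction for the Perron eigenvalue of a ball and proves decay of the Perron vector. It then builds further test vectors on a pruned graph and applies perturbation theory to a $4\times4$ block decomposition. It also imports the graph decomposition of [KS] and a concentration theorem for heavy-tailed sums.

The more recent pruning method of [BK], designed for inhomogeneous graphs, has errors of order $\sqrt{L/\log L}$ and does not reach this precision.

### What is new

The contribution is a much simpler proof. It also gives a stronger statement.

**Theorem 1.** *Let $L^{-1}\le d\le L^{1/8}$. Whp, for all $k\le\exp(L^{1/7})$,*
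$$\lambda_k=\sqrt{\phi_{x_k}}+O\big(D^2L^{1/12}u^{-2}\big).$$

Since $D^{1/2}L^{1/12}=O(L^{7/48})=o(u^{1/6})$, this contains Theorem A, including the lexicographic ordering.

The idea is to take the Schur complement onto the vertices of degree at least $2u/3$ and to bound the resolvent in it, above and below, by polynomials of degree at most six. These vertices are far apart, so both bounds are *exactly diagonal*. No interaction between high-degree vertices remains to be estimated, and the rest of the graph enters only through a crude norm bound. We use only textbook facts: basic linear algebra, Cayley's formula, and the inequalities of Markov, Chebyshev and Bernstein.

Several ingredients have precedents. Counting eigenvalues by Schur complements goes back to Haynsworth [H]. Deletion of the high-degree vertices is used in [ADK2], and expansions in walk counts around such vertices are common in spectral extremal graph theory, for example in [BGHLL]. Splitting edges by the degrees of their ends, as in Lemma 5, is an idea from [KS]. The statistic $\gamma_x$ below also appears in [HM].

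Sections 2–4 contain the entire proof of Theorem 1.

## 2. Counting eigenvalues

In this section $G$ is any finite graph. Let $H$ be a set of vertices at pairwise distance at least $9$, such that $B_4(x)$ induces a tree for each $x\in H$. Then
$$A=\begin{pmatrix}0&W^{T}\\ W&M\end{pmatrix},$$
where $M$ is the adjacency matrix of $G-H$ and the columns of $W$ are $w_x=\mathbf 1_{S_1(x)}$, for $x\in H$. We have $\|w_x\|^2=\alpha_x$. Also $Mw_x=\mathbf 1_{S_2(x)}$, so $\|Mw_x\|^2=\beta_x$. Define
$$\gamma_x=\|M^2w_x\|^2,\qquad \delta_x=\|M^3w_x\|^2,$$
$$f_x(s)=\alpha_x+\frac{\beta_x}{s}+\frac{\gamma_x}{s^2},\qquad g_x(s)=f_x(s)+\frac{10\,\delta_x}{s^3}.$$

**Lemma 2.** *If $s>0$ and $\|M\|\le0.9\sqrt s$, then*
$$\#\{x\in H:f_x(s)>s\}\ \le\ \#\{k:\lambda_k>\sqrt s\}\ \le\ \#\{x\in H:g_x(s)>s\}.$$

*Proof.* Put $\lambda=\sqrt s$ and $F=W^T(I-M/\lambda)^{-1}W$. Block elimination shows that $A-\lambda I$ is congruent to $\lambda^{-1}(F-sI)\oplus(M-\lambda I)$. The second block is negative definite. By Sylvester's law of inertia, the middle quantity in the lemma is the number of eigenvalues of $F$ above $s$.

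For $|z|\le0.9$,
$$0\le\frac1{1-z}-(1+z+\dots+z^5)=\frac{z^6}{1-z}\le10z^6 .$$
Hence, in the positive semidefinite order,
$$0\preceq F-\sum_{j=0}^5\lambda^{-j}W^TM^jW\preceq10\lambda^{-6}W^TM^6W.$$
The $(x,y)$ entry of $W^TM^jW$ counts walks of length $j+2$ from $x$ to $y$ with no interior vertex in $H$. For $j\le6$ it vanishes unless $x=y$. A closed walk of length at most $8$ stays in the tree $B_4(x)$, so it has even length. For $j=0,2,4,6$ the diagonal entries are $\alpha_x,\beta_x,\gamma_x,\delta_x$. Thus
$$\operatorname{diag}\big(f_x(s)\big)\preceq F\preceq\operatorname{diag}\big(g_x(s)\big),$$
and the min–max principle finishes the proof. ∎

Root the tree $B_4(x)$ at $x$, and let $n_y$ and $n'_y$ be the numbers of children and grandchildren of $y$. The vector $M^2w_x$ equals $n_y$ at $y\in S_1(x)$, equals $1$ on $S_3(x)$, and vanishes elsewhere. Therefore
$$\beta_x=\sum_{y\sim x}n_y,\qquad\gamma_x=\sum_{y\sim x}(n_y^2+n'_y).\tag{1}$$

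## 3. The random graph

From now on $L^{-1}\le d\le L^{1/8}$. Set
$$m=\lceil L^{1/7}\rceil,\qquad q=\lceil L^{1/6}\rceil,\qquad\eta=\sqrt{q/u}.$$
Call $x$ a *hub* if $\alpha_x\ge2u/3$, and a *top vertex* if $\alpha_x\ge u-2m$. Let $H$ be the set of hubs and $M$ the adjacency matrix of $G-H$. Fix an integer $r\ge4$. For Theorem 1, $r=4$ suffices.

**Lemma 3 (degrees).** *We have $u\log(u/d)\sim L$, $u\asymp L/\log L$, and $\sum_{j\ge u-2m}\mu_j=e^{o(q)}$. Whp all degrees are at most $u+m$, and at least $e^m$ vertices have degree $u-m$.*

*Proof.* Uniformly for $j\le L$, we have $\mu_j\sim Ne^{-d}d^j/j!$. The ratio
$$\frac{\mu_j}{\mu_{j+1}}=\frac{(j+1)(1-p)}{(N-1-j)p}$$
increases with $j$ and is at most $L^3$ for $j\le L$. So $(\mu_j)$ is unimodal. It starts at $N^{1-o(1)}$ and falls below $1$ before $j=L$. It follows that $u\le L$ and $L^{-3}\le\mu_u\le L^3$. Stirling's formula now gives
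$$u\log(u/d)=L+O(u+d+\log L).$$
This forces $u>\sqrt L$. Hence $\log(u/d)\asymp\log L$, and the first two claims follow.

For $j\ge u/2$ the ratio is at least $\sqrt L$. Therefore
$$\sum_{j\ge u-2m}\mu_j=L^{O(m)}=e^{o(q)},\qquad\sum_{j>u+m}\mu_j=o(1),\qquad\mu_{u-m}\ge2e^m.$$
The middle estimate bounds the maximum degree.

Finally, let $j=u-m$ and $\pi_i=\mathbb P(\mathrm{Bin}(N-2,p)=i)$. Two given vertices both have degree $j$ with probability $(1-p)\pi_j^2+p\pi_{j-1}^2\sim(\mu_j/N)^2$. By Chebyshev's inequality, whp at least $\mu_j/2$ vertices have degree $j$. ∎

In particular, $\eta=L^{-5/12+o(1)}$ and
$$D+\log L=o(m),\qquad q^3=o(u\eta),\qquad D^2\eta=o(1).\tag{2}$$
The bound $\mathbb P(\mathrm{Bin}(N,p)\ge j)\le(ed/j)^j$ also gives
$$\mathbb P\big(\mathrm{Bin}(N,p)\ge2u/3-O(1)\big)\le N^{-2/3+o(1)}.\tag{3}$$

**Lemma 4 (sparsity).** *Whp the following hold.*

*(a) $G$ contains no $K_{2,3}$, any two hubs are at distance at least $9$, and $B_r(x)$ induces a tree for every hub $x$.*

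*(b) Every connected vertex set $S$ satisfies $\sum_{y\in S}\alpha_y\le8D|S|+2L$.*

*Proof.* (a) Fix a graph with $i$ vertices, $j$ edges and $h$ marked vertices. In a given copy of it, a marked vertex can be a hub only if it has at least $2u/3-i$ neighbours outside the copy. These events are independent of each other and of the edges of the copy. By (3), the expected number of copies in $G$ whose marked vertices are all hubs is at most $N^{i-j-2h/3+o(1)}$.

A failure of (a) produces such a copy of bounded size: a $K_{2,3}$, a path joining two hubs, or a connected unicyclic graph containing a hub. These have $(i-j,h)=(-1,0)$, $(1,2)$ and $(0,1)$, respectively. In each case the exponent is negative.

(b) By Cayley's formula, $K_N$ contains at most $(eN)^n$ trees with $n$ vertices. Each is present with probability $p^{n-1}$. Given that it is present, the degree sum of its vertices is at most $2n+2X$, where $X$ counts the other edges meeting it. This $X$ is dominated by $\mathrm{Bin}(nN,p)$, so $\mathbb Ee^{2X}\le e^{7dn}$. By Markov's inequality, (b) fails with probability at most
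$$\sum_{n\ge1}(eN)^np^{n-1}e^{2n+7dn-8Dn-2L}\le\frac1N\sum_{n\ge1}e^{-5n},$$
where we used $d^{n-1}\le e^{dn}$. ∎

**Lemma 5 (the graph without hubs).** *On the event of Lemma 4, $\|M\|\le\sqrt{2u/3}+O(L^{1/3})$.*

*Proof.* Call a vertex *large* if its degree in $G$ exceeds $L^{1/3}$, and *small* otherwise. If $B_2(x)$ contains $k$ large vertices, they lie in a connected set of at most $2k+1$ vertices. Hence $kL^{1/3}\le8D(2k+1)+2L$, which gives $k=O(L^{2/3})$.

Since there is no $K_{2,3}$, two vertices are joined by at most three paths of length one or two. So from any vertex, at most $\kappa=O(L^{2/3})$ such paths lead to large vertices.

Write $M=M_0+M_1+M_2$, where $M_i$ contains the edges with exactly $i$ large ends. The norm of a nonnegative symmetric matrix is at most its largest row sum. We apply this three times.

- The row sums of $M_0$ are at most $L^{1/3}$.
- The row sums of $M_2^2$ are at most $\kappa$. Indeed, a walk $xyz$ through large vertices is either a path, or has $z=x$ and is determined by the path $xy$.
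- We have $\|M_1\|^2=\|RR^T\|$, where $R$ is the block of $M_1$ with large rows and small columns. A row sum of $RR^T$ counts large–small–large walks in $G-H$ from a given vertex. At most $2u/3$ of these return to their start, and at most $\kappa$ do not.

Thus $\|M\|\le L^{1/3}+\sqrt\kappa+\sqrt{2u/3+\kappa}$. ∎

Let $\mathcal T_a$ be the Galton–Watson tree with $\mathrm{Poisson}(d)$ offspring, cut at depth $r$ and conditioned to have root degree $a$.

**Lemma 6 (comparison with a tree).** *Suppose that a property of rooted trees fails for $\mathcal T_a$ with probability $O(e^{-q})$, uniformly for $u-2m\le a\le u+m$. Then whp $B_r(x)$ has this property for every top vertex $x$.*

*Proof.* Run breadth-first search from $x$ to depth $r$, ordering children by label. Fix an ordered tree $T$ of depth at most $r$ with $n\le L^{r+1}$ vertices. Suppose that the search has agreed with $T$ so far, that $N'$ vertices are undiscovered, and that $T$ gives the next vertex $j$ children. Since $N'-j\ge N-n$, the conditional probability of agreeing again is
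$$\binom{N'}jp^j(1-p)^{N'-j}\le e^{pn}\,\frac{e^{-d}d^j}{j!}.$$
So the search produces $T$ with at most $e^{pn^2}\le2$ times its unconditioned Galton–Watson probability.

Hence the expected number of vertices with degree in $[u-2m,u+m]$ whose search tree has at most $L^{r+1}$ vertices and lacks the property is $O(e^{-q})\sum_{a\ge u-2m}\mu_a=o(1)$. Whp all degrees are at most $u+m\le L$, so the size restriction always holds. By Lemma 4(a), whp the search tree of each top vertex $x$ is $B_r(x)$. ∎

We use Bernstein's inequality in the following form [BLM, Chapter 2]. If $Z_1,\dots,Z_a$ are i.i.d. in $[0,K]$, then with probability at least $1-2e^{-q}$,
$$\Big|\sum_i(Z_i-\mathbb EZ_i)\Big|\le\sqrt{2aq\,\mathbb EZ_1^2}+Kq.\tag{4}$$

**Lemma 7 (top vertices).** *Whp, for every top vertex $x$:*

*(a) each vertex at distance $1,\dots,r-1$ from $x$ has at most $q$ children;*

*(b) $\beta_x/\alpha_x=d+O(D\eta)$ and $\gamma_x/\alpha_x=2d^2+d+O(D^2\eta)$;*

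*(c) $\delta_x=O(uq^3)$.*

*Proof.* By Lemma 6 and (1), we may prove (a) and (b) in $\mathcal T_a$. Its expected size is $L^{O(1)}$, and a non-root vertex has more than $q$ children with probability at most $(ed/q)^q\le e^{-2q}$. So (a) fails with probability at most $e^{-q}$.

Each sum in (1) consists of $a$ independent copies of a variable $Z$ with $\mathbb EZ^2=O(\sigma^2)$, as follows:

- for $\beta_x$, we have $Z=n_y$, $\mathbb EZ=d$ and $\sigma=D$;
- for $\gamma_x$, we have $Z=n_y^2+n'_y$, $\mathbb EZ=2d^2+d$ and $\sigma=D^2$.

Replace $Z$ by $Z\mathbf 1_{Z\le2q^2}$. This leaves the sum unchanged when (a) holds. By Cauchy–Schwarz, it changes $\mathbb EZ$ by $O(\sigma e^{-q/2})$. By (4) and (2), with probability $1-O(e^{-q})$ the sum is
$$a\,\mathbb EZ+O(\sigma\sqrt{aq}+q^3)=a\big(\mathbb EZ+O(\sigma\eta)\big).$$
This proves (b).

For (c), note that $\delta_x$ counts walks of length six in $B_4(x)-x$ that start and end in $S_1(x)$. Each has three steps to a child and three to a parent. So (a) gives $\delta_x\le\binom63\alpha_xq^3$. ∎

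## 4. Proof of Theorem 1

Work on the events of Lemmas 3, 4 and 7, and put $\varepsilon=D^2\eta/u$. Since $\sqrt{2/3}<0.9$, Lemmas 4 and 5 show that Lemma 2 applies whenever $s\sim u$.

Let $x$ be a top vertex, and drop it from the notation. By Lemma 7 and (2), $\phi-\alpha=d+O(D\eta)$ and $1/\phi=(1+O(\eta))/\alpha$. Hence
$$\frac\beta\phi=\frac\beta\alpha-\frac\beta\alpha\cdot\frac{\phi-\alpha}\phi=\frac\beta\alpha-\frac{d^2}\alpha+O(\varepsilon),$$
$$\frac\gamma{\phi^2}=\frac{2d^2+d}\alpha+O(\varepsilon),\qquad\frac\delta{\phi^3}=O(q^3/u^2)=O(\varepsilon).$$
Adding these, we find that both $f_x(\phi_x)$ and $g_x(\phi_x)$ equal $\phi_x+O(\varepsilon)$. The functions $f_x$ and $g_x$ are nonincreasing. So there is a constant $C$ such that, for every top vertex $x$,
$$f_x(s)>s\ \text{ if }0<s\le\phi_x-C\varepsilon,\qquad g_x(s)<s\ \text{ if }s\ge\phi_x+C\varepsilon.\tag{5}$$

On top vertices $\phi_x=\alpha_x+d+o(1)$, and for fixed $\alpha_x$ the value $\phi_x$ increases with $\beta_x$. Thus $\phi_{x_1}\ge\phi_{x_2}\ge\cdots$ along the top vertices.

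Fix $k\le e^m$. By Lemma 3, the vertices $x_1,\dots,x_k$ have degree at least $u-m$, so they are top vertices.

*Lower bound.* Take $s=\phi_{x_k}-C\varepsilon$. By (5), $f_{x_j}(s)>s$ for all $j\le k$. Lemma 2 gives $\lambda_k>\sqrt s$.

*Upper bound.* Take $s=\phi_{x_k}+C\varepsilon\ge u-m$. By (5), $g_{x_j}(s)<s$ for every top vertex $x_j$ with $j\ge k$.

Now let $x$ be a hub that is not a top vertex. Since $\|M\|^2\le s$, we have $\gamma_x\le s\beta_x$ and $\delta_x\le s^2\beta_x$. Lemma 4(b), applied to $B_1(x)$, gives $\beta_x=O(Du+L)$. By (2),
$$g_x(s)\le\alpha_x+12\beta_x/s\le u-2m+O(D+\log L)<s.$$
So at most $k-1$ hubs have $g_x(s)>s$, and Lemma 2 gives $\lambda_k\le\sqrt s$.

We have shown that $\lambda_k>0$ and
$$\lambda_k^2=\phi_{x_k}+O(\varepsilon)\qquad\text{for all }k\le e^m.\tag{6}$$
Taking square roots gives the error $O(\varepsilon/\sqrt u)=O(D^2L^{1/12}u^{-2})$. This proves Theorem 1, and with it Theorem A. ∎

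## 5. Poisson statistics and localization

Hiesmayr and McKenzie accompany Theorem A with results on Poisson statistics and on eigenvectors. We show that both phenomena follow from (6), using that $\varepsilon=o(1/u)$. Nothing in this section is needed for Theorem 1.

### Poisson statistics

Let $\Gamma$ be the set of integer pairs, called *types*, $t=(a,b)$ with $|a-u|\le m$ and $0\le b\le L^2$. Order it lexicographically, and put
$$\nu(a,b)=N\,\mathbb P(\mathrm{Poisson}(d)=a)\,\mathbb P(\mathrm{Poisson}(da)=b).$$
In [HM] the point processes are compared above a cutoff. Here we match their points by rank.

**Theorem 8.** *Let $L^{-1}\le d\le L^{1/8}$. The counts $\#\{x:(\alpha_x,\beta_x)=t\}$, $t\in\Gamma$, are within total variation distance $o(1)$ of a Poisson process with intensity $\nu$. Consequently, if $(a_k,b_k)$ is the $k$th largest point of that process, there is a coupling under which whp*
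$$u\lambda_k^2-(d^2+d)=u(a_k+b_k/a_k)+o(1)\quad\text{uniformly for }k\le\exp(L^{1/7}).$$

*Proof.* A *pattern* of type $(a,b)\in\Gamma$ is a rooted subtree $T$ of $K_N$ of depth at most two, whose root has $a$ children and $b$ grandchildren, and in which each child has at most $q$ children. It *occurs* if the edges of $G$ meeting its root or the root's children are exactly the edges of $T$. Let $\Xi_G(t)$ count the occurring patterns of type $t$. By Lemmas 4 and 7, whp these are the counts in the theorem.

There are $N(N-1)\cdots(N-a-b)/(a!\prod n_i!)$ patterns in which the root's children, in order of label, have $n_1,\dots,n_a$ children. Each occurs with probability $p^{a+b}(1-p)^{(a+1)N-O(L^2)}$. So the expected number that occur is
$$\big(1+O(N^{-1/2})\big)\,N\,\frac{e^{-d}d^a}{a!}\prod_i\frac{e^{-d}d^{n_i}}{n_i!}.$$
Put $\nu'=\mathbb E\Xi_G$. In $\mathcal T_a$, the restriction $\max_i n_i\le q$ fails with probability at most $e^{-q}$. Hence Lemma 3 gives $\sum_t|\nu'(t)-\nu(t)|=o(1)$ and $\nu'(\Gamma)=e^{o(q)}$. It therefore suffices to compare $\Xi_G$ with a Poisson process of intensity $\nu'$.

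For a pattern $T$ of type $t$, form $G^T$ from $G$ by resetting the pairs that meet the root or its children so that $T$ occurs. Then $G^T$ has the law of $G$ conditioned on the occurrence of $T$. If no hub of $G$ is within distance two of $T$, then
$$\Xi_{G^T}=\Xi_G+\mathbf 1_t.\tag{7}$$
Indeed, no changed edge meets $B_1(z)$ for a hub $z$ of $G$. All other vertices, except the root of $T$, have degree at most $2u/3+1$ in both graphs. By (3) and a union bound over paths of length at most two from $T$, (7) fails with probability at most $N^{-2/3+o(1)}$.

We finish with an interpolation form of the Stein–Chen method (compare [BHJ, Chapter 10]). For $\xi\in\mathbb N^\Gamma$ and $\theta\in[0,1]$, form $\xi^\theta$ by keeping each point of $\xi$ independently with probability $\theta$ and adding an independent Poisson process of intensity $(1-\theta)\nu'$. Given $h:\mathbb N^\Gamma\to[0,1]$, put
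$$h_t(\xi)=\mathbb E\big[h(\xi^\theta+\mathbf 1_t)-h(\xi^\theta)\big]\in[-1,1].$$
Differentiating the Bernoulli and Poisson weights gives
$$\frac{\partial}{\partial\theta}\mathbb Eh(\xi^\theta)=\sum_t\big(\xi(t)h_t(\xi-\mathbf 1_t)-\nu'(t)h_t(\xi)\big).$$
Averaged over $\xi=\Xi_G$, the right side is
$$\sum_t\ \sum_{T\text{ of type }t}\mathbb P(T\text{ occurs})\;\mathbb E\big[h_t(\Xi_{G^T}-\mathbf 1_t)-h_t(\Xi_G)\big].$$
By (7), its absolute value is at most $2\nu'(\Gamma)N^{-2/3+o(1)}=o(1)$, uniformly in $h$ and $\theta$. Integrating over $\theta$ proves the first claim. The second follows from (6), because $u\varepsilon=o(1)$ and $D^2m/u=o(1)$. ∎

### Localization

Put $\eta_i=(1+d^{-(i-1)/2})\eta$.

**Theorem 9.** *Fix $\ell\ge1$. Suppose that $L^{-1/9}\le d\le L^{1/8}$ and $d^\ell\ge L^{-1/3}$. Whp, for every $k\le L^{1/8}$, the suitably signed unit eigenvector $v$ of $\lambda_k$ satisfies the following, with $x=x_k$, $\alpha=\alpha_x$ and $1\le i\le\ell$:*
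$$v(x)=\frac1{\sqrt2}+O(\eta),\qquad\|v|_{S_i(x)}\|=\frac{1+O(\eta_i)}{\sqrt2}\Big(\frac d\alpha\Big)^{(i-1)/2},$$
$$\|v|_{B_i(x)^c}\|=\frac{1+O(\eta_{i+1})}{\sqrt2}\Big(\frac d\alpha\Big)^{i/2}.$$

Since $\eta\le u^{-1/3}$, this contains the eigenvector theorem of [HM], which requires $d\ge L^{-1/15}$ and $k\le L^{o(1)}$. The use of the Perron vector of a ball in the last step below is their idea.

*Proof. Spectral gaps.* Call $(a,b)\in\Gamma$ *typical* if $b/a\le d+C'D\eta$, with $C'$ the constant in Lemma 7(b). Let $J=\lceil L^{0.3}\rceil$. For typical $(a,b)$ and $1\le j\le J$,
$$\frac{\nu(a,b+j)}{\nu(a,b)}\ge\Big(\frac{da}{b+J}\Big)^j\ge e^{-O(JD\eta/d)}\ge\frac12,$$
because $0.3+\frac19<\frac5{12}$. So the mass of a typical type is at most $2/J$ times the mass strictly above it.

Let $U$ be the smallest final segment of $\Gamma$ with $\nu(U)\ge m$. Its typical types have mass at most $2m/J$ each, and at most $m+1$ in total. In the Poisson process, the probability that one of them occurs twice is therefore $O(m^2/J)=o(1)$. Also, whp $U$ contains more than $L^{1/8}+1$ points.

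By Theorem 8 and Lemma 7, whp the vertices $x_k$ with $k\le L^{1/8}+1$ have distinct types. Their values of $\phi$ then differ by at least $1/(2u)$. By (6), each $\lambda_k$ with $k\le L^{1/8}$ is at distance $\Omega(u^{-3/2})$ from all other eigenvalues.

*Sphere sizes.* Take $r>\ell$ large and fixed, and use the lemmas of Section 3 with radius $r+1$. In the Galton–Watson tree, given the first $i$ generations, $|S_{i+1}|$ is Poisson with mean $\tau=d|S_i|$. By the Poisson limit of (4), it equals $\tau+O(\sqrt{\tau q}+q)$ with probability at least $1-2e^{-q}$. Since $\eta_{\ell+1}=o(1)$, induction and Lemma 6 show that whp every top vertex satisfies
$$|S_i(x)|=d^{i-1}\alpha_x(1+O(\eta_i))\qquad(1\le i\le\ell+1).\tag{8}$$

*The eigenvector.* Let $\lambda_*$ and $\psi$ be the Perron eigenvalue and eigenvector of the tree $B_r(x)$, with $\psi(x)=1$, and extend $\psi$ by zero. Apply Lemma 2 to this tree with $H=\{x\}$, where $\|M\|\le q+1$. Together with (5), it gives $\lambda_*^2=\phi_x+O(\varepsilon)$. In particular, $|\lambda_*-\lambda_k|=o(u^{-3/2})$.

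The ratio $\rho(z)=\psi(z)/\psi(\text{parent of }z)$ satisfies
$$\rho(z)=\Big(\lambda_*-\sum_{y\text{ child of }z}\rho(y)\Big)^{-1}.$$
Induction from the leaves gives $1/\lambda_*\le\rho(z)\le(\lambda_*-2q/\lambda_*)^{-1}\le2/\lambda_*$. Hence $\psi=\alpha^{-i/2}(1+O(\eta))$ on $S_i(x)$ for $i\le r$.

The vector $(A-\lambda_*I)\psi$ is supported on $S_{r+1}(x)$, which has at most $\alpha q^r$ vertices. Its norm is therefore $O(\sqrt u\,\eta^r)$. Expanding $\psi$ in an eigenbasis of $A$ and using the gaps, we get
$$\big\|v-\psi/\|\psi\|\big\|=O(u^2\eta^r).$$
For $r$ large in terms of $\ell$, this is smaller than every error term in the theorem.

Finally, (8) gives $\|\psi|_{S_i}\|^2=(d/\alpha)^{i-1}(1+O(\eta_i))$ for $1\le i\le\ell+1$. Lemma 7(a) gives $\|\psi|_{S_{i+1}}\|^2=O(\eta^2)\|\psi|_{S_i}\|^2$ for all $i\ge1$. Thus $\|\psi\|^2=2+O(\eta)$, and the three formulas follow. ∎
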